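\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Sun's extension of Fleck's congruence]{A short proof of Sun's polynomial extension of Fleck's congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, let $\alpha\ge\beta\ge0$ and $r$ be integers, and let $f$ be an integer-valued polynomial of degree at most $l$. We observe that the sums
\[
S_n=\sum_{k\equiv r\ (\mathrm{mod}\ p^\beta)}\binom nk(-1)^k f\left(\left\lfloor\frac{k-r}{p^\alpha}\right\rfloor\right)
\]
satisfy a linear recurrence with constant coefficients, from which the inequality
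\[
\ord_p(S_n)>\frac{n-lp^\alpha-p^\beta}{\varphi(p^\alpha)}
\]
follows at once. This gives a short and self-contained proof of Z.~W.~Sun's polynomial extension of Fleck's congruence in its full strength, and also of the congruences of Weisman and Wan.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N=\{0,1,2,\ldots\}$, and for $n\in\N$ we take $\binom nk$ to be zero unless $0\le k\le n$. Euler's function is denoted by $\varphi$, the floor function by $\lfloor\cdot\rfloor$, and the Kronecker symbol by $\delta_{i,j}$.

Fix a prime $p$ and an integer $r$. A congruence found by A.~Fleck in 1913 (see \cite[p.~274]{D}) says that
\begin{equation}\label{fleck}
\sum_{k\equiv r\ (\mathrm{mod}\ p)}\binom nk(-1)^k\equiv0\pmod{p^{\lfloor (n-1)/(p-1)\rfloor}}
\end{equation}
for $n\ge1$. The version for prime powers dates from 1977 and is due to C.~S.~Weisman \cite{We}: if $\alpha\ge1$ and $n\ge p^{\alpha-1}$, then
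\begin{equation}\label{weisman}
\sum_{k\equiv r\ (\mathrm{mod}\ p^\alpha)}\binom nk(-1)^k\equiv0\pmod{p^{\lfloor (n-p^{\alpha-1})/\varphi(p^\alpha)\rfloor}}.
\end{equation}
In 2005 D.~Wan inserted a polynomial weight into \eqref{fleck}, and Z.~W.~Sun \cite[Theorem 1.1]{S1} then found a theorem containing both Wan's result and \eqref{weisman}.

To state it, let $\Z_p\subset\Q_p$ be the $p$-adic integers and the $p$-adic numbers, and let $\ord_p:\Q_p\to\Z\cup\{+\infty\}$ be the $p$-adic order. In all that follows, $l,\alpha,\beta\in\N$ with $\alpha\ge\beta$, and $f(x)\in\Q_p[x]$ is a polynomial of degree at most $l$ with $f(\Z)\subseteq\Z_p$. For $n\in\N$ we put
\begin{equation}\label{defS}
S_n=\sum_{k\equiv r\ (\mathrm{mod}\ p^\beta)}\binom nk(-1)^k f\left(\left\lfloor\frac{k-r}{p^\alpha}\right\rfloor\right)\in\Z_p.
\end{equation}

\begin{theorem}[Sun]\label{sun}
For every integer $n\ge p^{\alpha-1}$, the inequality
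\begin{equation}\label{sunbound}
\ord_p(S_n)\ge\left\lfloor\frac{n-p^{\alpha-1}-\varepsilon}{\varphi(p^\alpha)}\right\rfloor-(l-1)\alpha-\beta
\end{equation}
holds with $\varepsilon=l$. When $\alpha>1$, it also holds with $\varepsilon=\delta_{\beta,0}$.
\end{theorem}

Sun's proof is an induction on $l(\alpha+1)+\beta$ with an induction on $n$ inside it. It uses a summation by parts, the Chu--Vandermonde identity and Lucas' theorem. We shall obtain Theorem~\ref{sun} from the following estimate, whose proof is a single induction on $n$ in which $f,l,\alpha,\beta$ and $r$ all stay fixed.

\begin{theorem}\label{main}
For every $n\in\N$ we have
\begin{equation}\label{mainbound}
\ord_p(S_n)>\frac{n-lp^\alpha-p^\beta}{\varphi(p^\alpha)}.
\end{equation}
\end{theorem}

The case $\beta=\alpha$ is the sharp congruence that Wan \cite[Theorem 1.3]{Wa} obtained shortly after Sun's work. It contains \eqref{fleck} and \eqref{weisman}, neither of which is used in our proofs.

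\begin{corollary}[Wan]\label{wan}
If $\alpha\ge1$ and $n\in\N$, then
\begin{equation}\label{wanbound}
\ord_p\Bigg(\sum_{k\equiv r\ (\mathrm{mod}\ p^\alpha)}\binom nk(-1)^k\binom{(k-r)/p^\alpha}{l}\Bigg)
\ge\left\lfloor\frac{n-lp^\alpha-p^{\alpha-1}}{\varphi(p^\alpha)}\right\rfloor.
\end{equation}
\end{corollary}

\begin{proof}
Take $\beta=\alpha$ and $f(x)=\binom xl$ in Theorem~\ref{main}. As $p^\alpha=p^{\alpha-1}+\varphi(p^\alpha)$, the left side of \eqref{wanbound} exceeds $t-1$, where $t$ is the fraction on the right. An integer exceeding $t-1$ is at least $\lfloor t\rfloor$.
\end{proof}

Wan's argument is the closest predecessor of ours. He estimates the $\psi$-operator on $\Z_p[[x]]$ by induction on $n$, using $(1+x)^p-1\equiv x^p\pmod{px}$. He then reaches the modulus $p^\alpha$ by a second induction, on $\alpha$, in which a sum of two floors has to be minimized. Note that splitting $S_n$ into classes modulo $p^\alpha$ and applying \eqref{wanbound} to each does not prove Theorem~\ref{sun}: for $p=\alpha=2$ and $l=\beta=1$ this gives the lower bound $\lfloor n/2\rfloor-3$, whereas Theorem~\ref{sun} asserts $\lfloor n/2\rfloor-2$.

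Sun and Wan later gave a combinatorial proof of \eqref{wanbound} in \cite{SW2}, and a proof of \eqref{weisman} by roots of unity and induction on $\alpha$ in \cite[Section 5]{SW1}. Recently Y.~Matsuno \cite{M} obtained Lubin--Tate analogues of Wan's estimates for iterated Coleman traces.

Two of the ideas used below are already in the literature. Sums like \eqref{defS} are treated as iterated differences by R.~M.~Wilson \cite{Wi} and by Sun \cite{S2}. The deduction of divisibility of a sequence from divisibility of the coefficients of a recurrence was applied to binomial sums with prime modulus by I.~M.~Gessel and T.~Lengyel \cite{GL} (see also \cite{L}). What we add is that one recurrence, with characteristic polynomial \eqref{defP}, takes care of the weight, the floor function and both prime power moduli simultaneously, and that the most basic estimate of its coefficients is good enough.

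Section 2 contains this estimate and the recurrence. Both theorems are proved in Section 3.

\section{Two Lemmas}

\begin{lemma}\label{binom}
If $q=p^\gamma$ with $\gamma\in\N$, then
\[
\ord_p\binom qj\ge\frac j{\varphi(q)}\qquad\text{for } j=0,1,\ldots,q-1.
\]
\end{lemma}

\begin{proof}
We may assume that $0<j<q$. From $j\binom qj=q\binom{q-1}{j-1}$ we get
\[
\ord_p\binom qj\ge\gamma-\ord_p(j)\ge1,
\]
which suffices if $j\le\varphi(q)$. Otherwise $j$ lies strictly between $\varphi(q)$ and $q$, which are consecutive multiples of $p^{\gamma-1}$. Then $\gamma-\ord_p(j)\ge2\ge q/\varphi(q)>j/\varphi(q)$.
\end{proof}

\begin{lemma}\label{rec}
Put $d=lp^\alpha+p^\beta$, and write
\begin{equation}\label{defP}
P(x)=\big((x+1)^{p^\beta}-1\big)\big((x+1)^{p^\alpha}-1\big)^l=x^d+c_1x^{d-1}+\cdots+c_d.
\end{equation}
Then
\begin{equation}\label{recurrence}
S_n=\sum_{j=1}^d(-1)^{j-1}c_jS_{n-j}\qquad\text{for all } n\ge d.
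\end{equation}
\end{lemma}

\begin{proof}
For $k\in\Z$, let $g(k)=f(\lfloor(k-r)/p^\alpha\rfloor)$ if $k\equiv r\pmod{p^\beta}$, and let $g(k)=0$ otherwise. Let $E$ be the shift operator on functions on $\Z$, given by $Eu(k)=u(k+1)$, and let $\Delta=E-1$. By the binomial theorem, $\Delta^ng(0)=(-1)^nS_n$.

Since $p^\beta$ divides $p^\alpha$, applying $E^{p^\alpha}-1$ to $g$ just replaces $f(x)$ by $f(x+1)-f(x)$ in the definition of $g$. After $l$ such steps the polynomial is constant, so $(E^{p^\alpha}-1)^lg$ has period $p^\beta$. In other words,
\[
P(\Delta)g=(E^{p^\beta}-1)(E^{p^\alpha}-1)^lg=0.
\]
Applying $\Delta^{n-d}$ and evaluating at $0$, we obtain \eqref{recurrence}.
\end{proof}

\section{Proofs of Theorems \ref{sun} and \ref{main}}

In this section $m$ stands for $\varphi(p^\alpha)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $(x+1)^q-1=\sum_{0\le i<q}\binom qi x^{q-i}$, the coefficient $c_j$ in \eqref{defP} is a sum of products
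\[
\binom{p^\beta}{j_0}\binom{p^\alpha}{j_1}\cdots\binom{p^\alpha}{j_l}\qquad(j_0+j_1+\cdots+j_l=j)
\]
in which every lower index is smaller than the upper one. As $\varphi(p^\beta)\le m$, Lemma~\ref{binom} gives $\ord_p(c_j)\ge j/m$.

We now show by induction on $n$ that $\ord_p(S_n)>(n-d)/m$, which is \eqref{mainbound}. For $0\le n<d$ this is true because $S_n\in\Z_p$. For $n\ge d$, each term on the right of \eqref{recurrence} satisfies
\[
\ord_p(c_jS_{n-j})>\frac jm+\frac{n-j-d}m=\frac{n-d}m,
\]
and hence so does their sum $S_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sun}]
Only a comparison of the two bounds remains. It is enough to check that
\begin{equation}\label{goal}
\ord_p(S_n)>\frac{n-p^\alpha-\varepsilon}m-(l-1)\alpha-\beta.
\end{equation}
Indeed, let $B$ be the integer on the right of \eqref{sunbound}. Since $p^\alpha\le p^{\alpha-1}+m$ (also for $\alpha=0$), inequality \eqref{goal} gives $\ord_p(S_n)>B-1$, that is, $\ord_p(S_n)\ge B$.

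\medskip
\textbf{Case 1}: $l\ge1$.

By \eqref{mainbound}, inequality \eqref{goal} holds provided that
\begin{equation}\label{compare}
(l-1)(p^\alpha-\alpha m)+(p^\beta-\beta m)\le\varepsilon.
\end{equation}
Let $0\le\gamma\le\alpha$. If $\gamma=0$ or $\gamma=\alpha=1$, then $p^\gamma-\gamma m=1$. In all other cases $p^\gamma-\gamma m\le0$, because $p\le m$ when $\gamma=1<\alpha$, and $p^\gamma\le p^\alpha\le2m$ when $\gamma\ge2$. So the left side of \eqref{compare} is always at most $l$, and it is at most $\delta_{\beta,0}$ if $\alpha>1$.

\medskip
\textbf{Case 2}: $l=0$.

Put $h_\gamma=(n-p^\gamma)/\varphi(p^\gamma)$. Now $f$ is constant and $S_n$ does not depend on $\alpha$, so Theorem~\ref{main} with $\beta$ in place of $\alpha$ gives $\ord_p(S_n)>h_\beta$. For $0\le\gamma<\alpha$ we have $n\ge p^{\alpha-1}\ge p^\gamma$, and therefore
\[
h_\gamma\ge\frac{n-p^\gamma}{\varphi(p^{\gamma+1})}=h_{\gamma+1}+1.
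\]
Thus $\ord_p(S_n)>h_\alpha+\alpha-\beta$, which implies \eqref{goal} since $\varepsilon\ge0$.
\end{proof}

\end{document}
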